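\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Le}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\inter}{\operatorname{Int}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maps preserving a diagonal tube]{Isometries of nonpositively curved spaces as maps preserving a diagonal tube, without compactness or connectedness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


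\subjclass[2020]{Primary 53C23, 53C70}

\begin{abstract}
We prove that the metric of a geodesically complete $CAT(0)$-space is determined, among all geodesic metrics, by its diagonal tube of one radius $r$. The exceptions are exactly the trees in which all distances between branch points lie in $\frac rq\Z$ for some $q\in\N$. With the same exceptions, the metric of a geodesically complete Busemann space is determined by its tube among Busemann metrics. Local compactness, completeness and connectedness at infinity are not assumed. We also treat spaces that are not simply connected, and prove a case of a conjecture of Mainkar and Schmidt for all complete manifolds of nonpositive curvature.
\end{abstract}

\maketitle

\section*{Introduction}

V.~N.~Berestovski\u\i\ \cite{Ber} characterized the isometries of a class of $CAT(\kappa)$-spaces, $\kappa<0$, by their action on balls of one radius. P.~D.~Andreev extended this to $CAT(0)$-spaces in \cite{A03,A06}, and then to Busemann spaces in the following form \cite[Theorem 1.1]{A10}.

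\begin{theor}[Andreev]\label{andreev}
Let $X$ and $Y$ be Busemann spaces, both proper, geodesically complete and connected at infinity. If a bijection $X\to Y$ and its inverse preserve one of the relations $|xy|\le 1$, $|xy|=1$, $|xy|<1$, then it is an isometry.
\end{theor}

Here $|xy|$ is the distance from $x$ to $y$. For a fixed $r>0$, the \emph{diagonal tube} of a metric space $X$ is
\[V=V_X:=\{(x,y)\in X\times X :\ |xy|\le r\}.\]
Its \emph{satellite relations} $\partial V$ and $\inter V$ are given by $|xy|=r$ and $|xy|<r$.

Theorem \ref{andreev} suggests three questions. Is local compactness needed? Which spaces that are not connected at infinity are still determined by $V$? Must the curvature of $Y$ be known in advance? We answer the first two, and we answer the third when $X$ is a $CAT(0)$-space. Call a geodesically complete $\R$-tree \emph{$r$-rational} if there is $q\in\N$ such that all distances between its branch points lie in $\frac rq\Z$. The real line is an example.

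\begin{Th}\label{main}
Let $X$ be a geodesically complete Busemann space which is not an $r$-rational tree, let $Y$ be a geodesic space, and let $f\colon X\to Y$ be a bijection. Assume that $X$ is a $CAT(0)$-space or that $Y$ is a Busemann space. Consider the statements
\begin{enumerate}
\item $(f\times f)(V_X)=V_Y$,
\item $(f\times f)(\partial V_X)=\partial V_Y$,
\item $(f\times f)(\inter V_X)=\inter V_Y$,
\item $f$ is an isometry.
\end{enumerate}
Then {\rm(1)} is equivalent to {\rm(4)}. If $Y$ is geodesically complete, then {\rm(3)} is equivalent to {\rm(4)} too. If moreover the spheres of radius $r$ in $X$ and $Y$ are connected, then all four statements are equivalent.
\end{Th}

\begin{remark}
Theorem \ref{main} contains Theorem \ref{andreev}. Indeed, in a geodesically complete Busemann space radial projection maps the complement of a ball continuously onto its sphere. If such a space is connected at infinity, that is, if complements of balls are path connected, then its spheres are connected, and so it is not a tree.
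\end{remark}

\begin{remark}
Every $r$-rational tree has a non-isometric self-bijection satisfying (1)--(3), so the list of exceptions is exact. Connectedness of spheres cannot be omitted for (2), even if trees are excluded. Finally, it is not enough for $Y$ to be a length space, even if $X=\R^3$. The examples are in Subsection \ref{examples}. We do not know whether (1) implies (4) for a general Busemann space $X$ as above and a general geodesic space $Y$.
\end{remark}

As in \cite{Ber,A03}, the theorem is reduced to a uniqueness statement for metrics.

\begin{Th}\label{tube}
Let $(X,d)$ be a geodesically complete Busemann space which is not an $r$-rational tree. Let $d'$ be a geodesic metric on the set $X$ such that
\begin{equation}\label{same}
d(x,y)\le r\iff d'(x,y)\le r\qquad\text{for all }x,y\in X.
\end{equation}
If $d$ is $CAT(0)$, or if $d'$ is a Busemann metric, then $d'=d$.
\end{Th}

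No relation between the two topologies is assumed. Since in the $CAT(0)$ case we need no curvature bound for $d'$, the proof can be carried out in a covering space.

\begin{Th}\label{local}
Let $(X,d)$ be a complete geodesic locally $CAT(0)$ space whose universal cover is geodesically complete and is not an $r$-rational tree. Assume that every noncontractible loop in $X$ is longer than $3r$. Then $d$ is the only geodesic metric on the set $X$ satisfying \eqref{same}.
\end{Th}

\begin{Cor}\label{riem}
Let $M$ be a complete connected Riemannian manifold of nonpositive sectional curvature, $\dim M\ge2$, and let $r>0$ be less than the convexity radius $\conv(M)$. If $f\colon M\to M$ is surjective or continuous, and $|xy|=r\iff|f(x)f(y)|=r$, then $f$ is an isometry.
\end{Cor}

From now on we rescale so that $r=1$, and say \emph{rational} for $1$-rational.

These results belong to A.~D.~Aleksandrov's problem of deciding when a map that preserves one distance is an isometry. The model result is the theorem of Beckman and Quarles \cite{BQ} on Euclidean spaces. Petyt, Spriano and Zalloum \cite[Section 3]{PSZ} have used Andreev's method for certain proper $CAT(0)$-spaces with several ends, in particular under a proper cocompact group action. Mainkar and Schmidt \cite{MS} conjecture that a self-map of a complete Riemannian manifold of dimension at least two is an isometry as soon as it preserves one distance $r<\conv(M)$. For maps as in Corollary \ref{riem} they prove this when $M$ is two-point homogeneous and $r<\frac23\conv(M)$, and under certain irrationality assumptions. The simply connected case of the corollary follows from Theorem \ref{andreev} and \cite{MS}. We do not treat maps that preserve the distance in one direction only.

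We borrow several ideas. Transfer of length along horospheres is due to Berestovski\u\i\ \cite{Ber}. Tapes and scissors are due to Andreev \cite{A03,A10}, and Subsection \ref{tapes} is a variant of his tape argument. Andreev uses compactness to produce scissors with a small positive displacement. We argue in the opposite direction. A Fourier coefficient of the distortion of $d'$ along lines is shown to be uniformly continuous in a suitable sense. If it is not zero, then the displacement of all nearly closed scissors near a given line vanishes, and this forces $X$ to be a tree. The dichotomy resembles a theorem of Ricks \cite{Ri}: for rank one actions on proper geodesically complete $CAT(0)$-spaces, the Bowen--Margulis measure can fail to be mixing only for trees with edge lengths in a cyclic group. His result is not used here.

Section 1 contains preliminaries, the examples and the notion of a scale. In Section 2 we construct a scale under either hypothesis of Theorem \ref{tube}. In Section 3 we show that scales are trivial except on rational trees, and deduce all the statements above.

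\section{Preliminaries}

\subsection{Busemann spaces and $CAT(0)$-spaces}

Our general reference is \cite{BH}. A \emph{segment} is an isometric image of a compact interval, and a space is \emph{geodesic} if any two points are joined by a segment. A \emph{line} is an isometric map $\gamma\colon\R\to X$. We put
\[\gamma^s(t):=\gamma(t+s),\qquad\bar\gamma(t):=\gamma(-t).\]
A geodesic space with more than one point is \emph{geodesically complete} if every segment lies on a line.

A geodesic space is a \emph{Busemann space} if $t\mapsto|\sigma_1(t)\sigma_2(t)|$ is convex for any two affinely parametrized, possibly constant, segments. Examples are $CAT(0)$-spaces and strictly convex normed spaces. In a Busemann space the segment $[xy]$ is unique. A unit speed local geodesic is minimizing, because the distance from its initial point is convex and initially has slope one.

An \emph{$\R$-tree} is a uniquely geodesic space in which every triangle is a tripod. A \emph{branch point} is a point interior to all three sides of some triangle.

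For a line $\gamma$ in a Busemann space we use the Busemann function of its negative end,
\[u_\gamma(x):=\lim_{t\to+\infty}\bigl(|x\,\gamma(-t)|-t\bigr).\]
The expression under the limit is nonincreasing in $t$. The function $u_\gamma$ is convex and $1$-Lipschitz, $u_\gamma(\gamma(t))=t$, and $u_{\gamma^s}=u_\gamma-s$.

\begin{Le}\label{cat}
Let $\gamma$ be a line in a $CAT(0)$-space, $u=u_\gamma$, and let $x,y,z$ be any points.
\begin{enumerate}
\item If $\sup_n|p_n\,\gamma(-n)|<\infty$, then $|xp_n|-|yp_n|\to u(x)-u(y)$.
\item If $s<t$, then $|z\,\gamma(s)|\le u(z)-s+\dfrac{|z\,\gamma(t)|^2}{2(t-s)}$.
\end{enumerate}
\end{Le}

\begin{proof}
(1) Any four points of a $CAT(0)$-space satisfy Reshetnyak's inequality
\[\bigl|\,|xp|^2-|yp|^2-|xq|^2+|yq|^2\,\bigr|\le2\,|xy|\,|pq|;\]
see \cite[Proposition 2.4]{St}, applied to the completion. Take $p=p_n$, $q=\gamma(-n)$, divide by $2n$ and let $n\to\infty$.

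(2) By the $CAT(0)$ inequality the function $g(\tau)=|z\,\gamma(t-\tau)|^2-\tau^2$ is convex. Since $g(\tau)/\tau\to2(u(z)-t)$ as $\tau\to+\infty$, we have $g(\tau)\le g(0)+2\tau(u(z)-t)$ for $\tau>0$. For $\tau=t-s$ this gives
\[|z\,\gamma(s)|\le\frac{|z\,\gamma(s)|^2+\tau^2}{2\tau}\le\tau+u(z)-t+\frac{g(0)}{2\tau}.\qedhere\]
\end{proof}

\subsection{The tube and its satellite relations}

Until Subsection \ref{covers}, $(X,d)$ is a geodesically complete Busemann space and $|xy|=d(x,y)$. Lines, segments and Busemann functions refer to $d$ unless another metric is named. We write $B(x,\rho)$ for an open ball and $S(x,\rho)$ for a sphere. The next two lemmas are essentially in \cite{Ber,A03}. We prove them because our hypotheses are weaker.

\begin{Le}\label{integer}
Let $d'$ be a geodesic metric satisfying \eqref{same}, and let $n\in\N$.
\begin{enumerate}
\item $|xy|\le n$ if and only if $d'(x,y)\le n$. In particular $|d-d'|\le1$.
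\item If $|xy|=n$, then $d'(x,y)=n$.
\item If $d'$ is uniquely geodesic and $d'(x,y)=n\ge2$, then $|xy|=n$.
\end{enumerate}
\end{Le}

\begin{proof}
For (1), divide a segment into $n$ equal parts. Let $n\ge2$ and $n-1<|xy|\le n$. The set of points $z$ with $|xz|\le1$ and $|zy|\le n-1$ is the same for both metrics. It is infinite if either distance from $x$ to $y$ is less than $n$. It is a single point if that distance equals $n$ in a uniquely geodesic metric. This proves (3), and (2) for $n\ge2$. If $|xy|=1$, extend $[xy]$ to $[xw]$ of length $2$. Then $2=d'(x,w)\le d'(x,y)+d'(y,w)$, and both terms are at most $1$.
\end{proof}

\begin{Le}\label{satellite}
In any geodesically complete geodesic space:
\begin{enumerate}
\item $|xy|\le1$ if and only if $B(y,1)\subset\bigcup_{z\in B(x,1)}B(z,1)$;
\item if unit spheres are connected, then $|xy|\le2$ if and only if $S(x,1)$ meets $S(y,1)$.
\end{enumerate}
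\end{Le}

\begin{proof}
The union in (1) is $B(x,2)$. It contains $B(y,1)$ if $|xy|\le1$. If $|xy|>1$, an extension of $[xy]$ beyond $y$ contains a point of $B(y,1)\setminus B(x,2)$.

For (2), a line through $x$ and $y$ meets $S(y,1)$ at distances $\bigl|1-|xy|\bigr|$ and $1+|xy|$ from $x$. If $|xy|\le2$, the intermediate value $1$ is attained on $S(y,1)$. The converse is the triangle inequality.
\end{proof}

\subsection{Examples}\label{examples}

Counterexamples to Aleksandrov's problem are also discussed in the last section of \cite{A10}. We make no claim of novelty for the first of the examples below.

\begin{example}
Let $X$ be a rational tree. Choose $q\in\N$ and $o\in X$ so that the distances from $o$ to all branch points lie in $\frac1q\Z$. The function
\[g(t)=t+\frac{\sin2\pi qt}{4\pi q}\]
is an odd increasing homeomorphism of $\R$ commuting with translation by $1/q$. Put $f(\rho(t))=\rho(g(t))$ for every unit speed ray $\rho$ from $o$. Such rays separate only at times in $\frac1q\Z$, so $f$ is a well defined bijection. Parametrize any line $\gamma$ so that $\gamma(0)$ is its point nearest to $o$. This point is $o$ or a branch point, so $f(\gamma(t))=\gamma(g(t))$. Hence $f$ preserves $V$, $\partial V$ and $\inter V$, and is not an isometry.
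\end{example}

\begin{example}
Attach two rays $\rho_1,\rho_2$ to the Euclidean plane at its origin. The result is a proper geodesically complete $CAT(0)$-space which is not a tree. Exchange $\rho_1(n)$ with $\rho_2(n)$ for every $n\in\N$, and fix all other points. This discontinuous involution preserves $\partial V$.
\end{example}

\begin{example}
For any function $h\colon\R^3\to[0,\frac12]$, the metric
\[d'(x,y)=\max\{|xy|,\,|h(x)-h(y)|\}\]
has the same $V$, $\partial V$ and $\inter V$ as the Euclidean metric $d$. We choose $h$ so that $d'$ is a length metric different from $d$.

Give $h$ the values $0$ and $\frac12$ at two points at distance $\frac14$. Well-order the triples $(x,y,n)$ with $x\ne y$ and $n\in\N$ so that each has fewer than $\mathfrak c=2^{\aleph_0}$ predecessors. When $(x,y,n)$ is reached, $h$ has been defined on fewer than $\mathfrak c$ segments and points. Define it at $x$ and $y$ if necessary. Some plane through $x$ and $y$ contains none of the earlier segments, except those on the line $xy$. Off this line, the plane has fewer than $\mathfrak c$ points where $h$ is defined. So it contains a broken line $xwy$ of length less than $|xy|+1/n$, with $|xw|=|wy|$, on which $h$ is defined only at the ends. Extend $h$ to it affinely in arclength. The $d'$-length of this path is at most $d'(x,y)+1/n$.
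\end{example}

\subsection{Scales}

Let $\mathcal M$ be the set of nondecreasing functions $\varphi\colon\R\to\R$ such that $\varphi(t+1)=\varphi(t)+1$.

\begin{definition}
A \emph{scale} for a metric $d'$ on $X$ is a family of functions $\varphi_\gamma\in\mathcal M$, one for each line $\gamma$, with the following properties.
\begin{itemize}
\item[(S1)] If $u_\gamma(x)<s$ and $u_\gamma(y)>t$, then $d'(x,y)\ge\varphi_\gamma(t)-\varphi_\gamma(s)$.
\item[(S2)] For every $\eps>0$ there is $L_0(\eps)>0$, independent of $\gamma$, such that
\[d'(\gamma(s),\gamma(t))\le\varphi_\gamma(t+\eps)-\varphi_\gamma(s-\eps)\qquad\text{whenever }t-s\ge L_0(\eps).\]
\end{itemize}
\end{definition}

Thus $\varphi_\gamma$ measures the $d'$-spacing of the horospheres of $u_\gamma$.

\section{Construction of scales}

\subsection{The case of a $CAT(0)$-space}

For use in covering spaces we work here under a hypothesis weaker than \eqref{same}.

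\begin{Prop}\label{scalecat}
Let $d$ be $CAT(0)$, and let $d'$ be a length metric on the set $X$ such that
\begin{equation}\label{weak}
|xy|\le1\ \Rightarrow\ d'(x,y)\le1,\qquad d'(x,y)<1\ \Rightarrow\ |xy|\le1.
\end{equation}
Then $d'$ has a scale.
\end{Prop}

\begin{proof}
Subdivision of paths shows that \eqref{weak} holds with any $n\in\N$ in place of $1$. In particular $|d-d'|\le1$. We shall also use the following property of a length metric: if $A,B>0$ and $d'(x,y)<A+B$, then some $z$ has $d'(x,z)<A$ and $d'(z,y)<B$.

Fix a line $\gamma$, write $u=u_\gamma$, and put
\[u'(x):=\lim_{n\to\infty}\bigl(d'(x,\gamma(-n))-n\bigr),\qquad n\in\N.\]
The sequence is nonincreasing and bounded below by $u(x)-1$. The function $u'$ is $1$-Lipschitz for $d'$. We claim that for every $m\in\Z$
\begin{equation}\label{order}
u(x)<u(y)+m\ \Longrightarrow\ u'(x)\le u'(y)+m.
\end{equation}
For large $n$ let $N_n$ be the integer part of $d'(y,\gamma(-n))$, and choose $p_n$ with
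\[d'(y,p_n)<N_n,\qquad d'(p_n,\gamma(-n))<d'(y,\gamma(-n))-N_n+\tfrac1n.\]
Then $|yp_n|\le N_n$ and $|p_n\,\gamma(-n)|\le2$. By Lemma \ref{cat}(1), for large $n$ we have $|xp_n|<N_n+m$, and so $d'(x,p_n)\le N_n+m$. Therefore
\[d'(x,\gamma(-n))<d'(y,\gamma(-n))+m+\tfrac1n,\]
which proves \eqref{order}.

Define the nondecreasing function
\[\varphi(t)=\varphi_\gamma(t):=\inf\{u'(y):\ u(y)>t\}.\]
By \eqref{order} with $m=0$ it is finite, and
\begin{equation}\label{levels}
u(x)\le t\ \Rightarrow\ u'(x)\le\varphi(t),\qquad u(y)>t\ \Rightarrow\ u'(y)\ge\varphi(t).
\end{equation}
If $u(y)>t$, choose $x\in\gamma$ with $t+m<u(x)<u(y)+m$. Then $\varphi(t+m)\le u'(x)\le u'(y)+m$. Hence $\varphi(t+m)\le\varphi(t)+m$, and the cases $m=\pm1$ give $\varphi\in\mathcal M$. Property (S1) follows from \eqref{levels}.

For (S2) we may assume $\eps<1$. Let $t-s\ge L_0(\eps):=9/(2\eps)$, let $N$ be the integer part of $t-s$, and put
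\[A:=\varphi(t)-\varphi(s+N-\eps)\in[0,2].\]
Since $d'(\gamma(t-3),\gamma(t))\le3$, for each $\eta\in(0,1)$ there is $z$ with
\[d'(\gamma(t-3),z)<3-A,\qquad d'(z,\gamma(t))<A+\eta.\]
The first inequality gives $u'(z)<\varphi(t-3)+3-A=\varphi(s+N-\eps)$, so $u(z)\le s+N-\eps$ by \eqref{levels}. The second gives $|z\,\gamma(t)|\le3$. By Lemma \ref{cat}(2),
\[|z\,\gamma(s)|\le N-\eps+\frac9{2(t-s)}\le N.\]
Thus $d'(\gamma(s),z)\le N$. Letting $\eta\to0$ we obtain
\[d'(\gamma(s),\gamma(t))\le N+A=\varphi(t)-\varphi(s-\eps).\qedhere\]
\end{proof}

\subsection{Lines of higher rank}\label{tapes}

In the rest of this section $d'$ is a Busemann metric satisfying \eqref{same}. Lines $\alpha,\beta$ are \emph{parallel} if $\sup_t|\alpha(t)\beta(t)|<\infty$. A line $\alpha$ has \emph{rank one} if its only parallels are its shifts $\alpha^s$, and \emph{higher rank} otherwise.

Let $\beta$ be a parallel of $\alpha$ which is not a shift of it. A bounded convex function on $\R$ is constant, so
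\[\nu(\lambda):=|\alpha(t)\,\beta(t+\lambda)|\]
does not depend on $t$. The function $\nu$ is positive and convex, and $\bigl|\nu(\lambda)-|\lambda|\bigr|\le\nu(0)$. Let $h\mapsto\Pi(\tau,h)$, $h\in[0,1]$, be the affinely parametrized segment from $\alpha(\tau)$ to $\beta(\tau)$. The following is the normed strip lemma of Rinow; see \cite[Lemma 1.1]{Bo}. We include a proof to make clear that it needs no compactness.

\begin{Le}\label{strip}
For $0\le h<h'\le1$,
\begin{equation}\label{norm}
|\Pi(\tau,h)\,\Pi(\tau',h')|=(h'-h)\,\nu\Bigl(\frac{\tau'-\tau}{h'-h}\Bigr).
\end{equation}
Each curve $\Pi(\cdot,h)$ is a line.
\end{Le}

\begin{proof}
Apply convexity to the segments from $\alpha(\tau)$ to $\beta(\tau)$ and to $\alpha(\tau-\lambda)$. Apply it also to the segments from $\beta(\tau)$ to $\alpha(\tau)$ and to $\beta(\tau+\lambda)$. We get
\[|\Pi(\tau,h)\,\alpha(\tau-h\lambda)|\le h\nu(\lambda),\qquad|\Pi(\tau,h)\,\beta(\tau+(1-h)\lambda)|\le(1-h)\nu(\lambda).\]
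The two points on $\alpha$ and $\beta$ are at distance $\nu(\lambda)$. By uniqueness of segments, for all $s$ and $\lambda$ the curve $h\mapsto\Pi(s+h\lambda,h)$ is the affinely parametrized segment from $\alpha(s)$ to $\beta(s+\lambda)$. This gives \eqref{norm}. The last assertion follows on letting $h'\downarrow h$.
\end{proof}

\begin{Prop}\label{higher}
The metrics $d$ and $d'$ agree on every line $\alpha$ of higher rank.
\end{Prop}

\begin{proof}
We first note that $d'=d$ on a line $c$ as soon as
\begin{equation}\label{long}
d'(c(s),c(t))\le t-s\qquad\text{whenever $t-s$ is sufficiently large.}
\end{equation}
Indeed, $d'(c(-N),c(N))=2N$ for $N\in\N$ by Lemma \ref{integer}. So for large $N$ the point $c(s)$ lies on the unique $d'$-segment from $c(-N)$ to $c(N)$, at distance $N+s$ from its beginning.

Fix $h_0\in(0,1)$ and put $c=\Pi(\cdot,h_0)$. Let
\[0<h<\min\{h_0,\ (1-h_0)/2,\ 1/\nu(0)\}.\]
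The equation $h\nu(\lambda)=1$ has exactly two roots $\lambda_-<0<\lambda_+$, and they depend continuously on $h$. Put $\ell=\ell(h):=h(\lambda_+-\lambda_-)$. Then $\ell(h)\to2$ as $h\to0$. The points $\Pi(h\lambda_\pm,h)$ are at distance $\ell$ from each other and at distance $1$ from $\Pi(0,0)$. The latter point is not on the line $\Pi(\cdot,h)$, so $\ell<2$. Hence the values of $\ell$ cover an interval $(2-\theta,2)$.

For $\tau\in\R$ and $i\in\Z$ put
\[\zeta_{2i}=(\tau+i\ell,\ h_0),\qquad\zeta_{2i+1}=(\tau+i\ell+h\lambda_+,\ h_0+h).\]
The \emph{tape} consists of the points
\[z_j=\Pi(\zeta_j),\qquad w_j=\Pi(2\zeta_{j-1}-\zeta_{j-2})=\Pi(2\zeta_{j+1}-\zeta_{j+2}),\qquad j\in\Z.\]
By \eqref{norm} we have $|w_jz_{j\pm1}|=|z_{j\pm1}z_{j\pm2}|=1$ and $|w_jz_{j\pm2}|=2$. By Lemma \ref{integer} the same equalities hold for $d'$, so $z_{j\pm1}$ is the $d'$-midpoint of $w_j$ and $z_{j\pm2}$. Put $D_j=d'(z_{j-1},z_{j+1})$. Convexity of $d'$ and the triangle inequality give
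\[2D_j\le d'(z_{j-2},z_{j+2})\le D_{j-1}+D_{j+1}.\]
The sequence $(D_j)_{j\in\Z}$ is convex and bounded by $2$, so it is a constant $D>0$, and both inequalities are equalities. Thus the $d'$-segments joining consecutive points $z_{2i}$ form a local geodesic, which is minimizing. We get $d'(z_0,z_{2n})=nD$, while $|z_0z_{2n}|=n\ell$. Since $|d-d'|\le1$, it follows that $D=\ell$.

So $d'(c(\tau),c(\tau+n\ell))=n\ell$ for all $\tau\in\R$, $n\in\N$ and $\ell\in(2-\theta,2)$. The numbers $n\ell$ cover a half-line. Hence $c$ satisfies \eqref{long}, and $d'=d$ on $c$.

Finally let $t-s>2$, and take $h_0$ so small that $\eps:=h_0\nu(0)<1$. Then $|\alpha(s)\,c(s+1-\eps)|\le1$ and $|c(t-1+\eps)\,\alpha(t)|\le1$. Therefore
\[d'(\alpha(s),\alpha(t))\le2+(t-s-2+2\eps).\]
Letting $h_0\to0$ we obtain \eqref{long} for $\alpha$.
\end{proof}

\subsection{The case of two Busemann metrics}

\begin{Le}\label{reparam}
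For every line $\gamma$ there is a homeomorphism $\varphi_\gamma\in\mathcal M$ such that $d'(\gamma(s),\gamma(t))=\varphi_\gamma(t)-\varphi_\gamma(s)$ for all $s\le t$.
\end{Le}

\begin{proof}
By Proposition \ref{higher} we may assume that $\gamma$ has rank one. By Lemma \ref{integer}(2) there is a $d'$-line $\gamma'$ with $\gamma'(n)=\gamma(n)$ for $n\in\Z$. Fix $a\in\R$. By Lemma \ref{integer} and the triangle inequality, $n\mapsto\gamma'(a+n)$ is an isometric map $\Z\to(X,d)$. It extends to a line, which is parallel to $\gamma$ and so is a shift of $\gamma$. Thus $\gamma'=\gamma\circ\psi$, where $\psi\colon\R\to\R$ is injective and $\psi(a+1)=\psi(a)+1$.

If $a<a'\le a+1$, then $d'(\gamma'(a'),\gamma'(a+1))\le1$, so $\psi(a)+1-\psi(a')\le1$. Hence $\psi$ is increasing. For every $s$ the set
\[\psi^{-1}([s-1,s+1])=\{a:\ d'(\gamma'(a),\gamma(s))\le1\}\]
is closed, so $\psi$ has no jumps. Take $\varphi_\gamma=\psi^{-1}$.
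\end{proof}

\begin{Prop}\label{scalebus}
Every Busemann metric $d'$ satisfying \eqref{same} has a scale.
\end{Prop}

\begin{proof}
The functions of Lemma \ref{reparam} satisfy (S2). The function
\[u'(x):=\lim_{\tau\to-\infty}\bigl(d'(x,\gamma(\tau))+\varphi_\gamma(\tau)\bigr)\]
is a Busemann function for $d'$, so it is $1$-Lipschitz for $d'$. Let $u_\gamma(x)<s$ and $u_\gamma(y)>t$. For large $n\in\N$ we have $|x\,\gamma(s-n)|\le n$ and $|y\,\gamma(t-n)|>n$. By Lemma \ref{integer}(1) the same holds for $d'$. So $u'(x)\le\varphi_\gamma(s)$ and $u'(y)\ge\varphi_\gamma(t)$, which gives (S1).
\end{proof}

\section{Rigidity of scales}

In Subsections \ref{phases}--\ref{trees} we fix a scale $(\varphi_\gamma)$ for some metric $d'$, and a number $k\in\N$. We write $e(t):=\exp(2\pi ikt)$.

\subsection{The phase of a line}\label{phases}

For $\varphi\in\mathcal M$ put
\[\widehat\varphi:=i\int_0^1(\varphi(t)-t)\,e(-t)\,dt.\]
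The integrand is $1$-periodic. Adding a constant to $\varphi$ does not change $\widehat\varphi$. Replacing $\varphi(t)$ by $\varphi(t+s)$ multiplies $\widehat\varphi$ by $e(s)$, and replacing it by $-\varphi(-t)$ conjugates $\widehat\varphi$.

\begin{definition}
The \emph{phase} of a line $\gamma$ is the complex number $F(\gamma):=\widehat{\varphi_\gamma}$.
\end{definition}

\begin{Le}\label{compare}
Let $\varphi,\psi\in\mathcal M$ and $\eps>0$, and let $I,J$ be closed intervals of length one. If
\[\varphi(t-\eps)-\varphi(s+\eps)\le\psi(t+\eps)-\psi(s-\eps)\qquad\text{for all }s\in I,\ t\in J,\]
then $|\widehat\varphi-\widehat\psi|\le4\eps$.
\end{Le}

\begin{proof}
Rewrite the hypothesis as $\varphi(t-\eps)-\psi(t+\eps)\le\varphi(s+\eps)-\psi(s-\eps)$. Both sides are $1$-periodic, so some constant $C$ lies between them for all real $s$ and $t$. This means that
\[\varphi(\tau-2\eps)\le\psi(\tau)+C\le\varphi(\tau+2\eps)\qquad\text{for all }\tau.\]
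The value $\varphi(\tau)$ satisfies the same bounds. Hence
\[\int_0^1|\psi+C-\varphi|\,d\tau\le\int_0^1\bigl(\varphi(\tau+2\eps)-\varphi(\tau-2\eps)\bigr)\,d\tau=4\eps.\qedhere\]
\end{proof}

\begin{Le}\label{equiv}
$F(\gamma^\sigma)=e(\sigma)F(\gamma)$ and $F(\bar\gamma)=\overline{F(\gamma)}$.
\end{Le}

\begin{proof}
Let $\psi(t)$ be either $\varphi_{\gamma^\sigma}(t-\sigma)$ or $-\varphi_{\bar\gamma}(-t)$. Apply (S1) to $\gamma$, and (S2) to $\gamma^\sigma$ or $\bar\gamma$. For $t-s\ge L_0(\eps)$ we get
\[\varphi_\gamma(t-\eps)-\varphi_\gamma(s+\eps)\le d'(\gamma(s),\gamma(t))\le\psi(t+\eps)-\psi(s-\eps).\]
As $\eps$ is arbitrary, Lemma \ref{compare} gives $\widehat\psi=F(\gamma)$.
\end{proof}

For two lines $b,c$ define the \emph{lag} of $c$ behind $b$ by
\[\delta_{bc}(t):=t-u_b(c(t)).\]
It is nondecreasing because $u_b$ is $1$-Lipschitz, and concave because $u_b$ is convex. The next lemma is an approximate form of horospherical transfer. Put $L(\eps):=L_0(\eps)+2$.

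\begin{Le}\label{transfer}
Write $\delta=\delta_{bc}$. If $\delta(\tau+L(\eps))-\delta(\tau)<\eps$, then
\[|e(\delta(\tau))F(c)-F(b)|\le4\eps.\]
Consequently, if $\delta$ has a finite limit $\delta(\infty)$ at $+\infty$, then $F(b)=e(\delta(\infty))F(c)$.
\end{Le}

\begin{proof}
Put $L=L(\eps)$, $c_1=c^\tau$ and $b_1=b^{\tau-\delta(\tau)}$. For $t\in[0,L]$ we have
\[|u_{b_1}(c_1(t))-t|=\delta(\tau+t)-\delta(\tau)<\eps.\]
So for $s\in[0,1]$ and $t\in[L-1,L]$, properties (S1) and (S2) give
\[\varphi_{b_1}(t-\eps)-\varphi_{b_1}(s+\eps)\le d'(c_1(s),c_1(t))\le\varphi_{c_1}(t+\eps)-\varphi_{c_1}(s-\eps).\]
By Lemma \ref{compare}, $|F(c_1)-F(b_1)|\le4\eps$. By Lemma \ref{equiv} this is the required inequality. If $\delta(\infty)$ is finite, then for each $\eps$ the hypothesis holds for all large $\tau$.
\end{proof}

\subsection{Scissors}

By \emph{scissors} we mean here a pair of lines $b,c$ with $b(0)=c(0)$. These are the two crossing lines of Andreev's configuration \cite{A03}, whose other two lines need not exist in our setting. The sum $\delta_{bc}(\infty)+\delta_{cb}(\infty)\in[0,\infty]$ plays the part of his displacement.

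\begin{Th}\label{scissors}
For every $m>0$ there is $\kappa>0$ with the following property. Let $b,c$ be lines with $b(0)=c(0)$ and $|F(b)|\ge m$. If
\[|b(-s)\,c(-t)|\le\kappa\min\{s,t\}\qquad\text{for some }s,t>0,\]
then $F(b)=F(c)$.
\end{Th}

\begin{proof}
Put $\eps=m/16$, $\kappa=\eps/(4L(\eps))$, $\delta=\delta_{bc}$ and $\eta=|b(-s)\,c(-t)|$. Then $|s-t|\le\eta$, so
\[u_b(c(-t))\le-s+\eta\le-t+2\eta.\]
Thus $\delta(-t)\ge-2\kappa t$, while $\delta(0)=0$. Being concave and nondecreasing, $\delta$ is $2\kappa$-Lipschitz on $[0,\infty)$. Lemma \ref{transfer} therefore gives
\[|e(\delta(\tau))F(c)-F(b)|\le m/4\qquad\text{for all }\tau\ge0.\]
At $\tau=0$ this yields $|F(c)|\ge3m/4$. Comparing any $\tau\ge0$ with $\tau=0$, we get
\[|e(\delta(\tau))-1|\le\frac{m/2}{3m/4}<1=\bigl|e\bigl(\tfrac1{6k}\bigr)-1\bigr|.\]
So the continuous function $\delta$ never reaches $\frac1{6k}$. Hence
\[0\le\delta_{bc}(\infty)\le\tfrac1{6k},\qquad F(b)=e(\delta_{bc}(\infty))F(c).\]
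In particular $|F(c)|=|F(b)|\ge m$, and we may exchange $b$ and $c$:
\[0\le\delta_{cb}(\infty)\le\tfrac1{6k},\qquad F(c)=e(\delta_{cb}(\infty))F(b).\]
The displacement $\delta_{bc}(\infty)+\delta_{cb}(\infty)$ thus lies in $\frac1k\Z\cap[0,\frac1{3k}]=\{0\}$. Both of its terms vanish, and $F(b)=F(c)$.
\end{proof}

For $x\ne y$ choose a line $\gamma$ with $\gamma(0)=x$ and $\gamma(-|xy|)=y$, and put
\[G(x,y):=F(\gamma).\]
This does not depend on the choice of $\gamma$: if one of two such lines has nonzero phase, Theorem \ref{scissors} applies to them. By Lemma \ref{equiv}, every line through $x$ and $y$ has phase of modulus $|G(x,y)|$, and
\begin{align}
G(x,z)&=\overline{G(x,y)}\qquad\text{if $x$ is interior to $[yz]$},\label{opposite}\\
G(y,x)&=e(|xy|)\,\overline{G(x,y)}.\label{swap}
\end{align}

\begin{Cor}\label{constant}
If $G(x,y)\ne0$, then $G(x,\cdot)$ is constant on the connected component of $y$ in $X\setminus\{x\}$.
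\end{Cor}

\begin{proof}
Let $\kappa$ correspond to $m=|G(x,y)|$, and let $E=\{z\ne x:\ G(x,z)=G(x,y)\}$. If $|z_1z_2|\le\kappa\min\{|xz_1|,|xz_2|\}$ and one of $z_1,z_2$ lies in $E$, then so does the other, by Theorem \ref{scissors}. Hence $E$ is open and closed in $X\setminus\{x\}$.
\end{proof}

\subsection{Spaces with a nonzero phase}\label{trees}

\begin{Le}\label{gate}
Let $F(\gamma)\ne0$, let $z\notin\gamma$, and let $x=\gamma(s)$ be a point of $\gamma$ nearest to $z$. Then
\[|z\,\gamma(t)|=|zx|+|t-s|\qquad\text{for all }t\in\R.\]
\end{Le}

\begin{proof}
Reversing $\gamma$ if necessary, let $t>s$. The number $F(\gamma^\tau)=e(\tau)F(\gamma)$ is real only for a discrete set of $\tau$. Take $\tau\in(s,t)$ outside this set. The values $G(\gamma(\tau),x)=F(\gamma^\tau)$ and $G(\gamma(\tau),\gamma(t))=\overline{F(\gamma^\tau)}$ are different and nonzero. By Corollary \ref{constant}, $x$ and $\gamma(t)$ lie in different components of $X\setminus\{\gamma(\tau)\}$.

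The segment $[zx]$ meets $\gamma$ only at $x$, so $z$ lies in the component of $x$. Hence the segment from $z$ to $\gamma(t)$ passes through $\gamma(\tau)$, and $|z\,\gamma(t)|=|z\,\gamma(\tau)|+t-\tau$. Let $\tau\downarrow s$.
\end{proof}

\begin{Th}\label{tree}
If some line has nonzero phase, then $X$ is an $\R$-tree and all distances between its branch points lie in $\frac1{2k}\Z$.
\end{Th}

\begin{proof}
Let $F(\gamma)\ne0$ and $y\in\gamma$. We claim that $G(y,z)\ne0$ for all $z\ne y$. This is clear for $z\in\gamma$. Otherwise take $x=\gamma(s)$ as in Lemma \ref{gate}. It is interior to the segment from $z$ to $\gamma(s+1)$, so $G(x,z)\ne0$ by \eqref{opposite}. By the same lemma a line through $y$ and $z$ passes through $x$. So its phase is nonzero, and the claim follows.

Thus every point lies on a line of nonzero phase. Applying the claim to these lines, we see that $G$ vanishes nowhere. So Lemma \ref{gate} holds for all lines. Applied to a line containing one side of a triangle, it shows that the triangle is a tripod. Hence $X$ is an $\R$-tree.

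Let $x$ be a branch point, interior to the three sides of a triangle $y_1y_2y_3$. By \eqref{opposite} the three numbers $G(x,y_i)$ are pairwise conjugate, so they are real. For any $y\ne x$ the point $x$ is interior to some $[yy_i]$, so $G(x,y)$ is real too. If $x$ and $y$ are distinct branch points, then $G(x,y)$ and $G(y,x)$ are both real and nonzero. By \eqref{swap}, $e(|xy|)=\pm1$, that is, $|xy|\in\frac1{2k}\Z$.
\end{proof}

\subsection{Recovery of the metric}

\begin{Prop}\label{lower}
If $X$ is not a rational tree and $d'$ has a scale, then $d'\ge d$.
\end{Prop}

\begin{proof}
By Theorem \ref{tree} all phases vanish, for every $k\in\N$. So all nonconstant Fourier coefficients of the real bounded periodic function $\varphi_\gamma(t)-t$ vanish. This function is constant almost everywhere, and hence everywhere, since $\varphi_\gamma$ is monotone. Now (S1) gives $d'(\gamma(s),\gamma(t))\ge t-s-2\eps$ for every $\eps>0$. Any two points lie on a line, so $d'\ge d$.
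\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
By Proposition \ref{scalecat} or Proposition \ref{scalebus}, $d'$ has a scale. So $d'\ge d$. Given $x$ and $y$, extend $[xy]$ to a segment $[pq]$ of integer length $n$. By Lemma \ref{integer} there is a unit speed $d'$-segment $\sigma\colon[0,n]\to X$ from $p$ to $q$. It is $1$-Lipschitz for $d$ and $|pq|=n$, so it is the unit speed parametrization of $[pq]$. Thus $d'(x,y)=|xy|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (4) implies the other statements. Let $d'$ be the pullback of the metric of $Y$ by $f$. If (1) holds, Theorem \ref{tube} gives (4). If $Y$ is geodesically complete, then (3) implies (1) by Lemma \ref{satellite}(1). If in addition unit spheres are connected and (2) holds, then $d$ and $d'$ have the same tube of radius $2$ by Lemma \ref{satellite}(2). A $2$-rational tree is $1$-rational, so Theorem \ref{tube} applies with $r=2$.
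\end{proof}

\subsection{Spaces that are not simply connected}\label{covers}

\begin{proof}[Proof of Theorem \ref{local}]
By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, the universal cover $\widetilde X$ with its induced length metric is a $CAT(0)$-space. We write $x$ for the projection of $\tilde x\in\widetilde X$. The projection is $1$-Lipschitz, and distinct points of a fibre are at distance more than $3$. So if $|xy|\le1$, then $y$ has exactly one lift within distance $1$ of $\tilde x$. Moreover,
\begin{equation}\label{triangle}
|\tilde x\tilde y|\le1,\quad|\tilde x\tilde z|\le1,\quad|yz|\le1\quad\Longrightarrow\quad|\tilde y\tilde z|\le1,
\end{equation}
because the lift of $z$ within distance $1$ of $\tilde y$ is within distance $3$ of $\tilde z$.

Let $d'$ be a geodesic metric satisfying \eqref{same}. Put
\[D(\tilde x,\tilde y):=\inf\sum_{j=1}^n d'(x_{j-1},x_j),\]
where the infimum is over all chains $\tilde x=\tilde x_0,\dots,\tilde x_n=\tilde y$ with $|\tilde x_{j-1}\tilde x_j|\le1$. Then $D(\tilde x,\tilde y)\ge d'(x,y)$, with equality if $|\tilde x\tilde y|\le1$. If a chain has sum less than $1$, then $|x_0x_j|\le1$ for all $j$, and by induction \eqref{triangle} gives $|\tilde x_0\tilde x_j|\le1$. It follows that $D$ is a metric on $\widetilde X$ satisfying \eqref{weak}.

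Let $|\tilde p\tilde q|\le1$. Any two points of a $d'$-segment from $p$ to $q$ are at $d$-distance at most $1$. Lift each of its points to within distance $1$ of $\tilde p$. By \eqref{triangle} any two of the lifts are at distance at most $1$, so they form a $D$-segment from $\tilde p$ to $\tilde q$. Applying this to each step of a chain shows that $D$ is a length metric. By Propositions \ref{scalecat} and \ref{lower}, $D(\tilde x,\tilde y)\ge|\tilde x\tilde y|$ for all $\tilde x,\tilde y$.

Now let $|xy|\le1$. Choose lifts with $|\tilde x\tilde y|=|xy|$, and extend $[\tilde x\tilde y]$ to a segment $[\tilde p\tilde q]$ of length $1$. The $D$-segment from $\tilde p$ to $\tilde q$ has length at most $1$ and is $1$-Lipschitz for the $CAT(0)$ metric. So it is the unit speed parametrization of $[\tilde p\tilde q]$. Therefore $d'(x,y)=D(\tilde x,\tilde y)=|xy|$. The geodesic metrics $d$ and $d'$ agree on their common tube, so they are equal.
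\end{proof}

\begin{proof}[Proof of Corollary \ref{riem}]
We use two facts from \cite[Lemmas 2.1, 4.2, 4.3]{MS}, valid for complete manifolds of dimension at least two. First, $\conv(M)\le\frac12\inj(M)$. Second, a surjective or continuous self-map that preserves a distance $r<\conv(M)$ in both directions is a bijection. Thus $f$ is bijective and $\inj(M)>2$, so noncontractible loops are longer than $4$.

The covering $\widetilde M\to M$ preserves all distances less than $\inj(M)$. Let $\rho=|xy|\le2$, and choose lifts with $|\tilde x\tilde y|=\rho$. On the connected sphere $S(\tilde y,1)$, the distance from $\tilde x$ takes all values between $|1-\rho|$ and $1+\rho$. These include $1$, and if $\rho>1$ they include a number strictly between $2$ and $\inj(M)$. Projecting to $M$ and using the triangle inequality, we obtain
\begin{align*}
|xy|\le2&\iff S(x,1)\cap S(y,1)\ne\emptyset,\\
|xy|\le1&\iff|xy|\le2\ \text{ and }\ |xz|\le2\ \text{ for all }z\in S(y,1).
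\end{align*}
Hence the pullback of the metric by $f$ satisfies \eqref{same}, and Theorem \ref{local} shows that $f$ is an isometry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A03} P.~D.~Andreev, \emph{A characterization of isometries of $CAT(0)$-space as maps preserving diagonal tube}, arXiv preprint, August 2003.

\bibitem{A06} P.~D.~Andreev, \emph{A.~D.~Alexandrov's problem for $CAT(0)$-spaces}, Siberian Math. J. \textbf{47} (2006), no.~1, 1--17.

\bibitem{A10} P.~D.~Andreev, \emph{A.~D.~Alexandrov's problem for non-positively curved spaces in the sense of Busemann}, Russian Math. (Iz. VUZ) \textbf{54} (2010), no.~9, 7--29; arXiv:0805.1539.

\bibitem{BQ} F.~S.~Beckman and D.~A.~Quarles, Jr., \emph{On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. \textbf{4} (1953), 810--815.

\bibitem{Ber} V.~N.~Berestovski\u\i, \emph{Isometries in Aleksandrov spaces of curvature bounded above}, Illinois J. Math. \textbf{46} (2002), no.~2, 645--656.

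\bibitem{Bo} B.~H.~Bowditch, \emph{Minkowskian subspaces of non-positively curved metric spaces}, Bull. London Math. Soc. \textbf{27} (1995), 575--584.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{MS} M.~Mainkar and B.~Schmidt, \emph{Preserve one, preserve all}, arXiv:1909.05276.

\bibitem{PSZ} H.~Petyt, D.~Spriano and A.~Zalloum, \emph{Hyperbolic models for $CAT(0)$ spaces}, arXiv:2207.14127.

\bibitem{Ri} R.~Ricks, \emph{Flat strips, Bowen--Margulis measures, and mixing of the geodesic flow for rank one $CAT(0)$ spaces}, arXiv:1410.3921.

\bibitem{St} K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. \textbf{338} (2003), 357--390.

\end{thebibliography}

\end{document}
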